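\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[KPP Reactions in Space-Time Ergodic Media]
{Homogenization for KPP Reactions in Space-Time Ergodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

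\begin{abstract}
We prove almost sure homogenization for reaction-advection-diffusion equations with KPP
reactions in general space-time stationary ergodic media. No periodicity or mixing in time is
needed, and the advection may be arbitrarily strong. We also treat non-local diffusions, with
neither symmetry of the kernel nor a Harnack inequality, and find the sharp threshold for the
jump rate above which the convergence is always locally uniform.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{S1}

The spreading of a population or a flame through a random environment is commonly described
by solutions $0\le u\le 1$ to
\begin{equation}\label{pde}
u_t=\calL_\omega u+f(t,x,u,\omega)
\end{equation}
on $\R^+\times\R^d$, where $\omega$ ranges over a complete probability space
$(\Omega,\calF,\bbP)$. We let dispersal be governed either by
\begin{equation}\label{loc}
\calL_\omega u:=\sum_{i,j=1}^d A_{ij}(t,x,\omega)u_{x_ix_j}+b(t,x,\omega)\cdot\nabla u,
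\end{equation}
with $A$ symmetric, or by the non-local operator
\begin{equation}\label{nonloc}
\calL_\omega u:=\sum_{i,j=1}^d A_{ij}u_{x_ix_j}+b\cdot\nabla u
+\int_{\R^d}K(t,x,\nu,\omega)\big[u(t,x+\nu)-u(t,x)-\chi_{B_1}(\nu)\,\nu\cdot\nabla u(t,x)\big]d\nu .
\end{equation}
All coefficients are jointly measurable and defined for all $t\in\R$. Our reactions are those
of \cite{Zla}, except that we require no regularity in $(t,x)$.

\begin{definition}\label{D.kpp}
A measurable $f:\R^{1+d}\times[0,1]\times\Omega\to\R$ is a {\it KPP reaction} if it is
$L$-Lipschitz in $u$ for some constant $L$, vanishes at $u=0,1$, and has the following two
properties. First, $c(t,x,\omega):=f_u(t,x,0,\omega)$ exists and
\[
0\le c(t,x,\omega)-\frac{f(t,x,u,\omega)}u\le\psi(u)\qquad\text{for }u\in(0,1],
\]
with some non-decreasing $\psi$ such that $\psi(0+)=0$. Second,
$f_0(u):=\inf_{t,x,\omega}f(t,x,u,\omega)$ is positive on $(0,1)$. In particular,
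$\beta:=\inf c>0$.
\end{definition}

Homogenization is the question of whether the rescaled solutions
\begin{equation}\label{scal}
u^\eps(t,x,\omega):=u_\eps(\eps^{-1}t,\eps^{-1}x,\omega),\qquad\text{with $u_\eps$ solving \eqref{pde},}
\end{equation}
have a deterministic limit as $\eps\to0$. Zlato\v s \cite{Zla} answered it for \eqref{loc} when
$(A,b,c)$ is periodic in time and stationary ergodic in space, $A\ge\lambda I$ is bounded, and
\begin{equation}\label{small}
\|b\|_{L^\infty}^2<4\lambda\beta .
\end{equation}
The limit is then the characteristic function of $G+t\calS$, where $G$ is the initially occupied
region and $\calS$ is a convex set. Zhang and Zlato\v s \cite{ZhaZla} kept \eqref{small} and
replaced periodicity in time by decay of temporal correlations. We show that \eqref{small} can
be dropped, and that the temporal correlations can be arbitrary. The following suffices.

\begin{definition}\label{D.erg}
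The medium $H=(A,b,c)$, or $H=(A,b,K,c)$, is {\it space-time stationary ergodic} if some group
$\Gamma$ with $\Z^{1+d}\subseteq\Gamma\subseteq\R^{1+d}$ acts on $\Omega$ by measure-preserving
bijections $\Upsilon_{(s,y)}$ such that
\[
H(t,x,\Upsilon_{(s,y)}\omega)=H(t+s,x+y,\omega)\qquad\text{for all }(s,y)\in\Gamma,
\]
and each event invariant under all the $\Upsilon_{(s,y)}$ has probability $0$ or $1$.
\end{definition}

The usual case is $\Gamma=\R^{1+d}$. Once the period is scaled to $1$, the media from \cite{Zla}
are those with $\Gamma=\Z\times\R^d$ and $\Upsilon_{(1,0)}={\rm Id}$.

As in earlier works, the linear part of \eqref{pde} has to determine a dynamic. We say that
$\calL_\omega$ is {\it well-posed} if for each $(t,x,\omega)$ there is exactly one law
$\bP_{t,x}$ of a c\`adl\`ag process $(X_r)_{r\ge0}$ such that $X_0=x$ and
$\varphi(X_r)-\int_0^r(\calL_\omega\varphi)(t-r',X_{r'})\,dr'$ is a martingale for each
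$\varphi\in C_b^2(\R^d)$. We then let $P_{s,t}\varphi(x):=\bE_{t,x}\varphi(X_{t-s})$, and a
{\it solution} to \eqref{pde} is a Borel function $0\le u\le1$ with
\[
u(t,\cdot)=P_{0,t}u(0,\cdot)+\int_0^tP_{s,t}f(s,\cdot,u(s,\cdot),\omega)\,ds .
\]
For the operators in Theorem \ref{T.1}, well-posedness is automatic if $A$ is continuous in $x$,
locally uniformly in $t$ \cite[Theorem 7.2.1]{SV}. By the It\^o--Krylov formula \cite{Kry}, it
also holds whenever the linear Cauchy problem has bounded strong solutions, which is the setting
of \cite{ZlaLin,Zla,ZhaZla}, and bounded strong solutions to \eqref{pde} are solutions in our sense.

Let $G\subseteq\R^d$ be any non-empty set, and let $y_\eps\in\R^d$ be bounded as $\eps\to0$. We
consider initial data for which there are $\theta>0$ and $\rho(\eps)\to0$ such that
\begin{equation}\label{data}
\begin{gathered}
u^\eps(0,\cdot+y_\eps,\omega)\le\chi_{G+B_{\rho(\eps)}},\qquad\text{and for each $y\in G$ there are $y'_\eps\to y$}\\
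\text{with }\ u^\eps(0,\cdot+y_\eps,\omega)\ge\theta\chi_{B_\eps(y'_\eps)}\ \text{ for all small $\eps$.}
\end{gathered}
\end{equation}
When $G$ is open, this is implied by the hypothesis on initial data in \cite{Zla,ZhaZla}. We also
let $G^\calS:=\{(t,x)\in(0,\infty)\times\R^d\,|\,x\in G+t\calS\}$. Here is our main result.

\begin{theorem}\label{T.1}
Let $f$ be a KPP reaction, let $\calL_\omega$ from \eqref{loc} be well-posed, and let $(A,b,c)$
be space-time stationary ergodic. Assume that $(A,b)$ is bounded and $A$ is uniformly elliptic on
$[-T,T]\times\R^d$ for each $T$ and $\omega$ (with constants that may depend on both), and that
\begin{equation}\label{mom}
\mathbb E\sup_{[0,1)\times\R^d}(|A|+|b|)<\infty .
\end{equation}
Then there is a deterministic concave $\gamma:\R^d\to\R$, depending only on $(A,b,c)$, such that
\[
\calS:=\{v\in\R^d\,|\,\gamma(v)>0\}
\]
is non-empty, bounded, open, and convex, and the following hold for almost all $\omega\in\Omega$.

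(i) If $w_t=\calL_\omega w+cw$ and $w(0,\cdot)=\chi_{[0,1)^d}$, then
$\gamma(v)=\lim_{t\to\infty}t^{-1}\log w(t,tv)$ for all $v$.

(ii) Whenever \eqref{data} holds, we have
\begin{equation}\label{hom}
\lim_{\eps\to0}u^\eps(t,x+y_\eps,\omega)=\chi_{G^\calS}(t,x)
\end{equation}
locally uniformly on $([0,\infty)\times\R^d)\setminus\partial G^\calS$.

(iii) Whenever \eqref{data} holds, we have locally uniformly on $(0,\infty)\times\R^d$,
\[
\lim_{\eps\to0}\eps\log u^\eps(t,x+y_\eps,\omega)=\min\{0,\Phi(t,x)\},
\qquad \Phi(t,x):=\sup_{y\in G}t\,\gamma\Big(\frac{x-y}t\Big).
\]
\end{theorem}

{\it Remarks.} 1. In particular, the theorem applies to any bounded uniformly elliptic $A$ and
any bounded $b$. In general $0\notin\calS$, since strong advection can carry the population away.
Under \eqref{small}, solutions spread at a positive speed in all directions \cite{ZlaLin}, so
$0\in\calS$ and we recover \cite[Theorem 1.4]{Zla} and \cite[Theorem 1.3]{ZhaZla}. The
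convergence in probability in part (ii) of the latter becomes almost sure convergence.
\smallskip

2. The case $G=\{0\}$ shows that $\calS$ is a deterministic Wulff shape. The case
$G=\{x\cdot e<0\}$ yields a deterministic front speed $c^*(e)$ in each direction $e$. By convex
duality it obeys the G\"artner--Freidlin formula
\[
c^*(e)=\sup_{v\in\calS}v\cdot e=\inf_{\mu>0}\frac{\bar H(\mu e)}\mu,
\qquad \bar H(p):=\sup_{v\in\R^d}\,(\gamma(v)+p\cdot v).
\]

3. The examples in Section \ref{S3} show that the first moment in \eqref{mom} cannot be lowered,
that the supremum over $x$ in it cannot be replaced by any local moment bound, and that (ii) can
fail without ellipticity or without $f_0>0$. The proofs of (i) and (iii) do not use $f_0>0$, so
these two claims also hold for sign-changing growth rates (when $\calS$ may be empty).
\smallskip

The description of a KPP front as the zero level set of a linear growth exponent goes back to
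G\"artner and Freidlin \cite{GF}. A homogenization theorem for time-independent stationary
ergodic KPP reactions was stated by Lions and Souganidis \cite[Theorem 9.3]{LioSou}. Apart from
\cite{Zla,ZhaZla}, the closest work on time-dependent media is that of Nolen and Xin
\cite{NolXin}. They obtained deterministic spreading speeds for compactly supported data when
$A=I$, $f=f(u)$, and $b$ is an incompressible space-time ergodic flow satisfying a moment
condition. For viscous Hamilton-Jacobi equations in space-time ergodic media, homogenization is
due to Kosygina and Varadhan \cite{KosVar} for constant diffusion, and to Jing, Souganidis, and
Tran \cite{JST} for superquadratic Hamiltonians. The equation for $\log w$ has variable diffusion
and a quadratic Hamiltonian, so neither result covers it.

The proofs in \cite{Zla,ZhaZla} are based on passage times for \eqref{pde}. Concatenating these
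shifts the medium by a random time, which is why periodicity or mixing is needed there, and
\eqref{small} is what makes them finite. Like \cite{NolXin}, we instead apply the subadditive
theorem to the linearized equation along space-time rays and use a Harnack inequality. We make
the limit uniform in the starting point by the argument with one-sided bounds from \cite{JST}
(see also \cite{LinZla}). Splitting the data into unit cubes and linearizing at small amplitudes
are ideas from \cite{ZlaLin}. To pass back to \eqref{pde} without \eqref{small}, we follow the
solution along a ray and repeatedly cut it down to an amplitude at which it evolves almost
linearly. This gives a subexponential lower bound on all of $G^\calS$, from which the reaction
alone drives the solution to $1$.

\medskip

Our second result concerns \eqref{nonloc}. Here the convergence can fail to be locally uniform,
and we determine how large the jump rate must be to exclude this.

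\begin{theorem}\label{T.2}
Let $f$ be a KPP reaction, let $\calL_\omega$ from \eqref{nonloc} be well-posed, and let
$(A,b,K,c)$ be space-time stationary ergodic. Assume that $A\ge0$ and $b$ are bounded (they may
vanish), and that for some $\alpha\in(0,1]$,
\begin{equation}\label{ker}
\alpha\chi_{B_\alpha}(\nu)\le K(t,x,\nu,\omega)\le
\alpha^{-1}\max\big\{|\nu|^{-d-2+\alpha}\chi_{B_1}(\nu),\,e^{-\alpha|\nu|}\big\}.
\end{equation}
Then there is a deterministic non-empty bounded open convex set $\calS$, depending only on
$(A,b,K,c)$, such that for almost all $\omega$ and all data as in \eqref{data}, the limit
\eqref{hom} holds in $L^1_{\rm loc}([0,\infty)\times\R^d)$ and locally uniformly on $G^\calS$.
If also
\begin{equation}\label{rate}
\lim_{\eta\to0}\ \inf_{t,x,\omega}\int_{|\nu|>\eta}K(t,x,\nu,\omega)\,d\nu\ >\ \sup c,
\end{equation}
then \eqref{hom} holds locally uniformly on $([0,\infty)\times\R^d)\setminus\partial G^\calS$.
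The last claim becomes false if equality is allowed in \eqref{rate}.
\end{theorem}

{\it Remarks.} 1. Well-posedness remains a hypothesis here, as it is (in PDE form) in
\cite[Theorem 1.5]{Zla}. It holds, for example, if $K$ is bounded and even in $\nu$ while
$\sqrt A$ and $b$ are Lipschitz in $x$.
\smallskip

2. Besides time-periodicity, \cite[Theorem 1.5]{Zla} assumes $A=0$, $b=0$, evenness of $K$, and
a Harnack inequality. Its kernels satisfy \eqref{ker} and are comparable near $\nu=0$ to a fixed
radial function. The Harnack inequality forces that function to be non-integrable, since
otherwise the solution starting from $\chi_{B_r}$ would stay bounded below at $x=0$ but tend to
$0$ elsewhere as $r\to0$. Hence \eqref{rate} holds there, with an infinite left-hand side. Other
results on non-local KPP equations in time-independent random media can be found in
\cite{LiaZho,Zha}.

\section{Proofs of Theorems \ref{T.1} and \ref{T.2}}\label{S2}

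We prove the two theorems together, calling their settings the local and the non-local case. The
last claim in Theorem \ref{T.2} is proved in Section \ref{S3}. We mostly suppress $\omega$, and
write $u(t):=u(t,\cdot)$ and $Q_x:=x+[0,1)^d$. For $x\in\R^d$, the point $\lfloor x\rfloor\in\Z^d$
is defined by $x\in Q_{\lfloor x\rfloor}$. Constants may depend on $d$ and $L$, and in the
non-local case also on $\alpha$ and the bound on $(A,b)$. In the local case we put $K:=0$ and
$\alpha:=1$.

\subsection{Basic estimates}

By well-posedness, $X$ is a strong Markov process \cite[Section 4.4]{EK}, and replacing $\omega$
by $\Upsilon_{(s,y)}\omega$ merely translates the laws $\bP_{t,x}$. The set of those
$(\omega,t,x,\bP)$ for which $\bP$ solves the martingale problem is jointly measurable. So the
suprema and infima below are $\calF$-measurable by the measurable projection theorem.

The solution operator for $w_t=\calL w+cw$ is
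\[
S_{s,t}\varphi(x):=\bE_{t,x}\Big[\varphi(X_{t-s})\exp\int_0^{t-s}c(t-r,X_r)\,dr\Big],
\]
and $e^{-L(t-s)}P_{s,t}\le S_{s,t}\le e^{L(t-s)}P_{s,t}$ on non-negative functions. Solutions to
\eqref{pde} exist and are unique by Picard iteration. The Feynman--Kac formula, applied to
solutions $u,\tilde u$ and to their difference, gives the comparison principle as well as
\begin{gather}
e^{-L(t-s)}P_{s,t}u(s)\le u(t)\le S_{s,t}u(s),\label{fk}\\
|u(t)-\tilde u(t)|\le e^{L(t-s)}P_{s,t}|u(s)-\tilde u(s)|.\label{diff}
\end{gather}
Moreover, if $u(s)\ge\varphi\ge0$ and $\xi:=e^{L(t-s)}\sup\varphi\le1$, then
\begin{equation}\label{lin}
u(t)\ge e^{-\psi(\xi)(t-s)}S_{s,t}\varphi .
\end{equation}
Indeed, the solution $\tilde u\le u$ with $\tilde u(s)=\varphi$ stays below $\xi$ on $[s,t]$, so
its reaction is at least $(c-\psi(\xi))\tilde u$ there.

In the local case, for $n\in\Z$ and $t\in[n,n+1)$ we let
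$M(t):=1+\sup_{[n,n+1)\times\R^d}(|A|+|b|)$. We also let $\iota_N(t):=1$ if $A\ge N^{-1}I$ on
$[n,n+1)\times\R^d$, and $\iota_N(t):=0$ otherwise. In the non-local case we let
$M:=1+\sup(|A|+|b|)$ and $\iota_N:=1$.

For $|q|\le\frac\alpha2$, and for any $q$ in the local case, we have
$\calL e^{q\cdot x}\le C_qM(t)e^{q\cdot x}$. By concavity, the $C^2_b$ functions
$e^{q\cdot x}/(1+\delta e^{q\cdot x})$ satisfy the same inequality. Letting $\delta\to0$ gives
$\bE_{t,x}e^{q\cdot(X_{t-s}-x)}\le\exp(C_q\int_s^tM)$, and hence
\begin{equation}\label{tail}
\bP_{t,x}\big[|X_{t-s}-x|\ge R\big]\le2d\exp\Big(C_p\int_s^tM-pR\Big).
\end{equation}
Here $p=\alpha/(2\sqrt d)$ in the non-local case, while $p>0$ is arbitrary in the local case.

We call a time $s$ {\it $N$-good} if $M\le N$ and $\iota_N=1$ on $[s-1,s)$, and
\begin{equation}\label{good}
\int_s^tM\le N(t-s)\qquad\text{and}\qquad\int_s^t\iota_N\ge\frac{t-s}N
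\end{equation}
for all $t\ge s$. Let $E_N$ be the event that $0$ is $N$-good. Then $\bbP[\bigcup_NE_N]=1$.
Indeed, Birkhoff's theorem and \eqref{mom} show that the averages of $M$ over $[0,t]$ are almost
surely bounded. Similarly, almost surely on the event $\{\iota_{N'}(0)=1\}$, the averages of
$\iota_{N'}$ are bounded away from $0$, and these events exhaust $\Omega$. In the non-local case
we always take $N\ge M$, so all times are $N$-good. The same can be done in the local case if the
coefficients are bounded and uniformly elliptic.

\begin{lemma}\label{L.bar}
For any $N,R\ge1$ and $\ell>0$ there is $C$ such that if \eqref{good} holds for all
$t\in[s,t_1]$, then for these $t$ and all $y\in\R^d$,
\[
P_{s,t}\chi_{B_\ell(y)}\ge e^{-C(t-s+1)}\chi_{B_{R(t-s)}(y)} .
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $y=0$, with $\ell\le\frac\alpha2$, and with $B_{3\ell}$ in place
of $B_\ell$. Let $\vartheta:\R\to[-2\ell,2\ell]$ be smooth and non-decreasing, equal to the
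identity on $[-\ell,\ell]$, and constant on each component of $\R\setminus(-2\ell,2\ell)$. With
functions $r(t)\ge3\ell$ and $k(t)$ to be chosen, let
\[
\phi(t,x):=\vartheta(r(t)-|x|),\qquad\underline w:=e^{-k(t)}\phi_+^3 .
\]
Then $\phi(t)$ is constant on $B_\ell$ and is bounded in $C^2_b$, uniformly in $t$. On
$\{\phi>0\}$ we have $\vartheta'+\phi\ge\ell$, where $\vartheta'$ is evaluated at $r(t)-|x|$. So
$\calL\phi\ge-C_1M(\vartheta'+\phi)$ there, with $C_1=C_1(\ell)$. Convexity of $z\mapsto z_+^3$
and $(z+h)^3-z^3-3z^2h\ge3zh^2$ for $z,h\ge0$ show that on $\{\phi>0\}$,
\[
\calL\phi_+^3\ge3\phi^2\calL\phi+3\phi\calQ,\qquad
\calQ:=2A\nabla\phi\cdot\nabla\phi+\int_{\R^d}K\,[\phi(t,x+\nu)-\phi(t,x)]_+^2\,d\nu .
\]
On $\{\phi\le0\}$ we have $\calL\underline w\ge0=\underline w_t$.

There is $q=q(N,\ell)>0$ such that $\calQ\ge q$ wherever $0<\phi\le\frac\ell2$ and $\iota_N=1$.
In the local case this follows from $|\nabla\phi|=1$. In the non-local case it follows from
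\eqref{ker}, because $\phi(t,x+\nu)-\phi(t,x)\ge\frac\ell4$ for all
$\nu\in B_{\ell/8}(-\frac{3\ell}8\frac x{|x|})$. Let $V:=N(C_1N+R)$. Using Young's inequality
where $\phi\le\frac\ell2$, we find $\kappa=\kappa(N,R,\ell)$ such that
$3V\vartheta'\phi\le3\calQ+\kappa\phi^2$ wherever $\phi>0$ and $\iota_N=1$. Now let
\[
r(t):=3\ell+\int_s^t(V\iota_N-C_1M),\qquad k(t):=\int_s^t(3C_1M+\kappa\iota_N).
\]
By \eqref{good}, we have $r(t)\ge3\ell+R(t-s)$ and $k(t)\le(3C_1N+\kappa)(t-s)$. On $\{\phi>0\}$,
\[
e^{k}(\calL\underline w-\underline w_t)\ge
\phi\big[3\calQ+\iota_N(\kappa\phi^2-3V\vartheta'\phi)\big]\ge0 .
\]
The martingale property thus gives $\underline w(t)\le P_{s,t}\underline w(s)$. Since
$\underline w(s)\le\chi_{B_{3\ell}}$ and $\underline w(t)\ge\ell^3e^{-k(t)}$ on $B_{R(t-s)}$, the
claim follows.
\end{proof}

Next we need to bound solutions from above in terms of their later infima. For
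$(m,x)\in\Z^{1+d}$ and $w\ge0$, let
\[
\|w\|_{m,x}:=\sup_{Q_x}w(m-\tfrac12)\quad\text{(local case)},\qquad
\|w\|_{m,x}:=\int_{m-2}^{m-1}\!\int_{Q_x}w\quad\text{(non-local case)}.
\]
In the non-local case we will use the L\'evy system formula, which is valid for any solution to
the martingale problem (see \cite[Theorem II.2.42]{JS}). It says that if $\sigma$ is a bounded
stopping time and $F\ge0$ is Borel with $F(r,y,y)\equiv0$, then
\begin{equation}\label{levy}
\bE_{t,x}\sum_{r\le\sigma}F(r,X_{r-},X_r)
=\bE_{t,x}\int_0^\sigma\!\!\int_{\R^d}F(r,X_r,y)K(t-r,X_r,y-X_r)\,dy\,dr .
\end{equation}

\begin{lemma}\label{L.har}
There is $C=C(N)$ such that if $m\ge2$ is an $N$-good integer, $x\in\Z^d$, and
$w(t)=S_{0,t}\varphi$ for some bounded Borel $\varphi\ge0$, then
$\|w\|_{m,x}\le C\inf_{Q_x}w(m)$.
\end{lemma}

\begin{proof}
Up to a factor $e^{4L}$, it suffices to prove this for $W(t):=P_{s,t}w(s)$, where $s=m-1$ in the
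local case and $s=m-2$ in the non-local case.

In the local case, this is the Krylov--Safonov Harnack inequality \cite{KS}, whose constant
depends only on $d$ and on the bound and ellipticity of the coefficients on $[m-1,m)$. To apply
it with measurable coefficients, mollify them. The corresponding laws are tight, their limit
points solve our martingale problem by Krylov's estimate \cite[Chapter 2]{Kry}, and so they
converge by uniqueness. The inequality follows for continuous data. As an inequality between
transition measures, it then extends to Borel data.

In the non-local case we use \eqref{levy} in the manner of \cite{BL}. Let $\ell:=\frac\alpha4$
and $y\in Q_x$, take $x'\in B_{\ell/2}(y+2\ell e_1)$, and let $\sigma$ be the exit time from
$B_\ell(x')$. The martingale property for a bump function gives
$\bP_{t,x'}[\sigma\le h]\le Ch$, and we fix $h\in(0,1)$ with $Ch\le\frac12$. The ball
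$B_{\ell/2}(y)$ is disjoint from $B_\ell(x')$, and any two points from these balls are less than
$\alpha$ apart. So for $t\in[m-2+h,m-1]$, the strong Markov property, \eqref{levy}, and
\eqref{ker} give
\[
W(t,x')\ge\bE_{t,x'}\big[W(t-\sigma,X_\sigma);\ \sigma\le h,\ X_\sigma\in B_{\ell/2}(y)\big]
\ge\frac\alpha2\int_{t-h}^t\int_{B_{\ell/2}(y)}W .
\]
This holds for all $x'$ in a ball, so Lemma \ref{L.bar} bounds the last integral by
$C\inf_{Q_x}W(m)$. Finitely many such cylinders cover $[m-2,m-1]\times Q_x$.
\end{proof}

\subsection{The linear growth exponent}

Fix $N$ with $\bbP[E_N]>0$, and let ``good'' mean $N$-good. A {\it good point} is any
$(m,x)\in\Z^{1+d}$ with $m$ good. From now on $\eps$ runs through an arbitrary sequence tending
to $0$, and $z_\eps\sim Z$ means $\eps z_\eps\to Z$. For $m<m'$, let
\[
a\big((m,x),(m',x')\big):=\log\inf_{Q_{x'}}S_{m,m'}\chi_{Q_x}.
\]

\begin{proposition}\label{P.shape}
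For almost all $\omega\in E_N$, the distance from $t$ to the largest good integer $m\le t$ is
$o(t)$ as $t\to\infty$, and there is a concave $\gamma=\gamma_\omega:\R^d\to\R$ with the
following property. If $z_\eps\sim(s,y)$ and $z'_\eps\sim(t,x)$ are good points and $s<t$, then
\[
\lim_{\eps\to0}\eps\,a(z_\eps,z'_\eps)=(t-s)\,\gamma\Big(\frac{x-y}{t-s}\Big).
\]
\end{proposition}

\begin{proof}
By Poincar\'e recurrence, for almost all $\omega\in E_N$ the good integers form a doubly
infinite sequence $\dots<\tau_{-1}<\tau_0=0<\tau_1<\cdots$. Spatial shifts do not affect it, so
the first return map of $\Upsilon_{(1,0)}$ to $E_N$ commutes with them. Therefore
$T_{(j,x)}\omega:=\Upsilon_{(\tau_j(\omega),x)}\omega$ is a measure-preserving action of
$\Z^{1+d}$ on $E_N$. Kac's lemma shows that $\tau_1$ is integrable on $E_N$. Hence almost surely
\begin{equation}\label{tau}
\lim_{|j|\to\infty}\tau_j/j=\bar\tau\in[1,\infty),
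\end{equation}
which proves the first claim. (We use no ergodicity in this proof, so $\bar\tau$ may be random.)

For $i<j$, let $\hat a((i,x),(j,y)):=a((\tau_i,x),(\tau_j,y))$. This family is stationary under
$T$. It satisfies $\hat a(z,z'')\ge\hat a(z,z')+\hat a(z',z'')$, because
$S_{m,m'}\chi_{Q_x}\ge e^{a((m,x),(m',x'))}\chi_{Q_{x'}}$. By Lemma \ref{L.bar},
\begin{equation}\label{abd}
-C_R(\tau_j-\tau_i)\le\hat a((i,x),(j,y))\le L(\tau_j-\tau_i)\qquad\text{when }|x-y|\le R(j-i).
\end{equation}
Let $\bbH:=(0,\infty)\times\R^d$. For each $\zeta\in\bbH\cap\Z^{1+d}$, Kingman's theorem
\cite{Kin} now shows that $n^{-1}\hat a(0,n\zeta)$ converges almost surely and in $L^1$ to some
$g(\zeta)$.

This limit is invariant under the whole action $T$. Indeed, if $z\in\bbH\cap\Z^{1+d}$ and
$k\zeta-z\in\bbH$, then
\[
\hat a(0,(n+k)\zeta)\ge\hat a(0,z)+\hat a(z,z+n\zeta)+\hat a(z+n\zeta,(n+k)\zeta),
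\]
and the last term is $o(n)$ by \eqref{tau} and \eqref{abd}. So $g(\zeta)\ge g(\zeta)\circ T_z$.
The two sides have the same law, hence they are almost surely equal, and such $z$ generate
$\Z^{1+d}$. Invariance, convergence in $L^1$, and
\[
\hat a(0,n\zeta+n\zeta')\ge\hat a(0,n\zeta)+\hat a(0,n\zeta')\circ T_{n\zeta}
\]
then give $g(\zeta+\zeta')\ge g(\zeta)+g(\zeta')$. Since $g(k\zeta)=kg(\zeta)$, we can extend $g$
by homogeneity to the rational points of $\bbH$, where it is concave and, by \eqref{abd}, locally
bounded. It therefore extends to a continuous concave $1$-homogeneous function on $\bbH$.

Next, for $\zeta\in\bbH\cap\Z^{1+d}$ and rational $\eta>0$, let $F_k$ be the event that
$|\hat a(0,n\zeta)-ng(\zeta)|\le\eta n$ for all $n\ge k$. By the multiparameter ergodic theorem
\cite[Chapter 6]{Kre}, the set $\{z\,|\,T_z\omega\notin F_k\}$ almost surely has a density in
large cubes centered at $0$. This density is the conditional probability of the complement of
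$F_k$ given the invariant $\sigma$-algebra, so it tends to $0$ as $k\to\infty$. Hence for almost
all $\omega$ and each ball $U\subseteq\R^{1+d}$ there is $k$ such that, for all small $\eps$, the
set $\eps^{-1}U$ contains a lattice point $z$ with $T_z\omega\in F_k$. Write any rational
$W\in\bbH$ as $\mu\zeta$, take $n=\lfloor\mu/\eps\rfloor$, and let $\eta\to0$ slowly. We obtain
that almost surely, for each such $W$ and each ball $U$, there are lattice points
$y_\eps,y'_\eps$ with
\begin{equation}\label{dense}
\eps y_\eps\in U,\qquad y'_\eps-y_\eps\sim W,\qquad\eps\,\hat a(y_\eps,y'_\eps)\to g(W).
\end{equation}

Now let $z_\eps\sim Z$ and $z'_\eps\sim Z'$ be any lattice points with $Z'-Z\in\bbH$. Let
$\mathbf e:=(1,0)\in\bbH$ and let $\delta>0$ be small. Pick rational $W_\pm$ within
$\frac\delta4$ of $Z'-Z\mp2\delta\mathbf e$. Let $y^\pm_\eps,y'^{\pm}_\eps$ be given by
\eqref{dense} with $W=W_\pm$ and $U=B_{\delta/4}(Z\pm\delta\mathbf e)$. For small $\eps$, the
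vectors $\pm(y^\pm_\eps-z_\eps)$ and $\pm(z'_\eps-y'^{\pm}_\eps)$ lie in
$\eps^{-1}B_{2\delta/3}(\delta\mathbf e)$, so \eqref{abd} applies to them with $R=2$.
Superadditivity along the chains $(z_\eps,y^+_\eps,y'^{+}_\eps,z'_\eps)$ and
$(y^-_\eps,z_\eps,z'_\eps,y'^{-}_\eps)$, together with \eqref{tau}, yields
\[
g(W_+)-4C_2\bar\tau\delta\le\liminf_{\eps\to0}\eps\,\hat a(z_\eps,z'_\eps)
\le\limsup_{\eps\to0}\eps\,\hat a(z_\eps,z'_\eps)\le g(W_-)+4C_2\bar\tau\delta .
\]
Letting $\delta\to0$ gives $\eps\,\hat a(z_\eps,z'_\eps)\to g(Z'-Z)$. By \eqref{tau}, this is the
second claim with $\gamma(v):=g(1/\bar\tau,v)$.
\end{proof}

In the next two subsections we fix $\omega\in E_N$ as in Proposition \ref{P.shape}, and define
$\calS$ and $\Phi$ using $\gamma=\gamma_\omega$. Since time $0$ is good, \eqref{tail} gives
\begin{equation}\label{coer}
\gamma(v)\le L+C_pN-p|v| .
\end{equation}
So $\calS$ is bounded, open, and convex. Also $\Phi$ is continuous, the supremum defining it is
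attained on $\overline G$, and $G^\calS=\{\Phi>0\}$. After passing to a subsequence we may assume
that the shifts in \eqref{data} converge to some $y_*$. After replacing $G$ by $G+y_*$, we may
then assume that they vanish. Note also that locally uniform convergence is equivalent to
convergence along all convergent sequences of points.

\subsection{Upper bounds}

Let $u_\eps$ be from \eqref{scal} and let $w_\eps(t):=S_{0,t}u_\eps(0)\ge u_\eps(t)$. We claim
that for any good points $(m_\eps,x_\eps)\sim(t,x)$ with $t>0$,
\begin{equation}\label{up1}
\limsup_{\eps\to0}\eps\log\|w_\eps\|_{m_\eps,x_\eps}\le\Phi(t,x).
\end{equation}
To see this, take $R\ge1$ and let $Y_\eps$ be the set of those $y\in\Z^d$ for which $Q_y$ meets
$\{u_\eps(0)>0\}\cap B_{R/\eps}(x_\eps)$. Linearity, Lemma \ref{L.har}, and \eqref{tail} show that
\[
\|w_\eps\|_{m_\eps,x_\eps}\le C\sum_{y\in Y_\eps}e^{a((0,y),(m_\eps,x_\eps))}
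+Ce^{(L+C_pN)m_\eps-pR/\eps}.
\]
The sum has $O(\eps^{-d})$ terms. The sets $\eps Y_\eps$ are uniformly bounded, and all their
limit points belong to $\overline G$. So \eqref{up1} follows from Proposition \ref{P.shape} after
taking $R\to\infty$.

If we apply \eqref{up1} with $G=\R^d$ and $u_\eps(0)\equiv1$, when $w_\eps(t)\ge e^{\beta t}$, we
obtain $\max\gamma\ge\beta>0$. Thus $\calS\ne\emptyset$, and concavity gives
$\{\gamma\ge0\}=\overline\calS$. It follows that each point of $[0,\infty)\times\R^d$ outside
$\overline{G^\calS}$ either satisfies $t>0$ and $\Phi(t,x)<0$, or is of the form $(0,x)$ with
$x\notin\overline G$. If $(t_\eps,x_\eps)\sim(0,x)$ for a point of the latter kind, then
$u_\eps(t_\eps,x_\eps)\to0$ by \eqref{fk} and \eqref{tail}. So let us consider any
$(t_\eps,x_\eps)\sim(t,x)$ with $t>0$.

In the local case, let $m_\eps$ be the largest good integer not exceeding $t_\eps$. Then
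$\int_{m_\eps-1}^{t_\eps}M\le N(t_\eps-m_\eps+1)=o(\eps^{-1})$. From \eqref{tail} and
$w_\eps(s)\le e^{Ls}$ we get, for any $p,\delta>0$,
\[
w_\eps(t_\eps,x_\eps)\le e^{o(1/\eps)}
\Big[\sup_{B_{\delta/\eps}(x_\eps)}w_\eps(m_\eps-\tfrac12)+e^{(Lt-p\delta)/\eps}\Big].
\]
Using \eqref{up1}, and taking $p\to\infty$ and then $\delta\to0$, yields
\begin{equation}\label{up2}
\limsup_{\eps\to0}\eps\log w_\eps(t_\eps,x_\eps)\le\Phi(t,x).
\end{equation}
In particular, $u^\eps\to0$ locally uniformly outside $\overline{G^\calS}$.

In the non-local case, all integers are good. So \eqref{up1} shows that for each compact
$\calK\subseteq\{\Phi<0\}$, the integrals of $u_\eps$ over the unit space-time lattice cubes that
meet $\eps^{-1}\calK$ tend to $0$ uniformly. Hence $u^\eps\to0$ in $L^1_{\rm loc}$ outside
$\overline{G^\calS}$.

Assume now also \eqref{rate} and $\Phi(t,x)<0$. Let $\bar c:=\sup c$ and pick $\eta>0$ with
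$k:=\inf\int_{|\nu|>\eta}K\,d\nu>\bar c$. Let $\sigma$ be the time of the first jump of $X$ that
is longer than $\eta$. Then \eqref{levy} gives
$\bP[r<\sigma\le r']\ge k\int_r^{r'}\bP[\sigma>r'']\,dr''$, and so $\bP[\sigma>r]\le e^{-kr}$.
Fix $h>0$ and let $W(s):=P_{t_\eps-h,s}u_\eps(t_\eps-h)$. Since $0\le f\le\bar cu$, we have
$W\le u_\eps\le e^{\bar ch}W$ on $[t_\eps-h,t_\eps]$. The strong Markov property at
$\min\{\sigma,h\}$, \eqref{levy}, and \eqref{ker} yield
\[
W(t_\eps,x_\eps)\le e^{-kh}+C_\eta\,\bE_{t_\eps,x_\eps}
\int_0^h\!\!\int_{\R^d}u_\eps(t_\eps-r,y)\,e^{-\alpha|y-X_r|}\,dy\,dr .
\]
The contribution to the last term from $|y-x_\eps|\le R$ vanishes as $\eps\to0$, by the previous
paragraph. By \eqref{tail}, the rest vanishes as $R\to\infty$, uniformly in $\eps$. Hence
$\limsup u_\eps(t_\eps,x_\eps)\le e^{(\bar c-k)h}$. Taking $h\to\infty$ shows that $u^\eps\to0$
locally uniformly outside $\overline{G^\calS}$.

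\subsection{Lower bounds}

These are the same in both cases. We first show that if $(t_\eps,x_\eps)\sim(t,x)$ and $t>0$, then
\begin{equation}\label{low}
\liminf_{\eps\to0}\eps\log u_\eps(t_\eps,x_\eps)\ge\min\{0,\Phi(t,x)\}.
\end{equation}
Fix $y\in G$ and an integer $k\ge1$, and let $v:=(x-y)/t$ and $h:=t/k$. For $i=0,\dots,k$, pick
good points $(m^i_\eps,x^i_\eps)\sim(ih,y+ihv)$. We take the first one to be
$(\tau_1,\lfloor y'_\eps/\eps\rfloor)$, with $y'_\eps$ from \eqref{data}. For the last one, we let
$m^k_\eps$ be the largest good integer not exceeding $t_\eps-1$, and
$x^k_\eps:=\lfloor x_\eps\rfloor$. Put
\[
l_i:=\liminf_{\eps\to0}\ \eps\log\inf_{Q_{x^i_\eps}}u_\eps(m^i_\eps).
\]
Then $l_0=0$ by \eqref{data}, \eqref{fk}, and Lemma \ref{L.bar}. For any
$l<\min\{l_i,-Lh\}$ and all small $\eps$, we can apply \eqref{lin} on $[m^i_\eps,m^{i+1}_\eps]$
with $\varphi=e^{l/\eps}\chi_{Q_{x^i_\eps}}$. The corresponding $\xi$ tends to $0$ because
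$l+Lh<0$, so Proposition \ref{P.shape} gives $l_{i+1}\ge l+h\gamma(v)$. Therefore
\[
l_{i+1}\ge\min\{l_i,-Lh\}+h\gamma(v),
\]
and induction yields $l_k\ge-Lh+\min\{0,t\gamma(v)\}$. Since $1\le t_\eps-m^k_\eps=o(\eps^{-1})$,
Lemma~\ref{L.bar} and \eqref{fk} show that the left-hand side of \eqref{low} is at least $l_k$.
Taking $k\to\infty$ and then the supremum over $y\in G$ proves \eqref{low}.

Now assume that $(t,x)\in G^\calS$. Pick $\delta>0$ such that
$[t-\delta,t]\times\overline{B_{2\delta}(x)}\subseteq G^\calS$, and then $h\in(0,\delta)$ with
$(L+C_pN)h<p\delta$. Let $m_\eps\sim t-h$ be good integers, and let
\[
\xi_\eps:=\inf_{B_{\delta/\eps}(x_\eps)}u_\eps(m_\eps).
\]
By \eqref{low}, we have $\eps\log\xi_\eps\to0$. Let $\tilde u_\eps$ solve \eqref{pde} for times
after $m_\eps$, with $\tilde u_\eps(m_\eps)=\max\{u_\eps(m_\eps),\xi_\eps\}$. It lies above the
solution to the ODE $\xi'=f_0(\xi)$ with $\xi(m_\eps)=\xi_\eps$. The function $f_0$ is Lipschitz,
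positive on $(0,1)$, and satisfies $f_0(\xi)\ge\frac\beta2\xi$ for small $\xi$. So the ODE
solution reaches any given level below $1$ in time $O(1+|\log\xi_\eps|)=o(\eps^{-1})$, and hence
$\tilde u_\eps(t_\eps,x_\eps)\to1$. But $\tilde u_\eps(m_\eps)=u_\eps(m_\eps)$ on
$B_{\delta/\eps}(x_\eps)$, so \eqref{diff} and \eqref{tail} give
\[
|\tilde u_\eps-u_\eps|(t_\eps,x_\eps)\le2d\exp\big((L+C_pN)(t_\eps-m_\eps)-p\delta/\eps\big)\to0 .
\]
Thus $u^\eps\to1$ locally uniformly on $G^\calS$.

Convexity of $\calS$ gives $\overline{G^\calS}+s(1,v)\subseteq G^\calS$ for any $s>0$ and
$v\in\calS$. So each line parallel to $(1,v)$ meets $\partial G^\calS$ at most once, and this set
has measure zero. We have therefore proved all the convergence claims in Theorem \ref{T.1}(ii)
and Theorem \ref{T.2}, with $\gamma_\omega$ in place of $\gamma$. The same is true of
Theorem \ref{T.1}(iii), due to \eqref{up2}, \eqref{low}, and $u_\eps\le1$.

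\subsection{The exponent is deterministic}

Let $w(t,\cdot,\omega):=S_{0,t}\chi_{Q_0}$, and for every $\omega\in\Omega$ define
\[
\gamma_*(v,\omega):=\lim_{\delta\to0}\ \liminf_{t\to\infty}\
\frac1t\log\inf_{B_{\delta t}(tv)}w(t,\cdot,\omega).
\]
Let $\omega\in E_N$ be as above and let $(t_\eps,x_\eps)\sim(1,v)$. Applying Proposition
\ref{P.shape} up to the largest good integer not exceeding $t_\eps-1$, and Lemma \ref{L.bar} from
then on, gives $\liminf\eps\log w(t_\eps,x_\eps)\ge\gamma_\omega(v)$. In the local case, this and
\eqref{up2} with $G=\{0\}$ prove Theorem \ref{T.1}(i) with $\gamma_\omega$ in place of $\gamma$.
In both cases it shows that $\gamma_*(\cdot,\omega)\ge\gamma_\omega$. The opposite inequality
follows from Proposition \ref{P.shape} by restricting $t$ to good integers. So
$\gamma_\omega=\gamma_*(\cdot,\omega)$ does not depend on $N$, and it only remains to show that
$\gamma_*(v,\cdot)$ is almost surely constant for each rational $v$.

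Take any $\omega\in\Omega$ and any $(s,y)\in\Gamma$ with $s>0$. On the bounded interval $[0,s]$,
the inequalities \eqref{good} hold with some $N$. So Lemma \ref{L.bar} gives
$w(s,\cdot,\omega)\ge\theta'\chi_{Q_y}$ for some $\theta'>0$. Hence
$w(t+s,x+y,\omega)\ge\theta'w(t,x,\Upsilon_{(s,y)}\omega)$ for all $t\ge0$ and $x$, which implies
\[
\gamma_*(v,\omega)\ge\gamma_*(v,\Upsilon_{(s,y)}\omega).
\]
It follows that the sequence $\gamma_*(v,\Upsilon_{(n,0)}\omega)$ is non-increasing in $n$, and
that its limit is invariant under all of $\Gamma$. By ergodicity, this limit is almost surely
constant. All terms of the sequence have the same law, so the limit almost surely equals
$\gamma_*(v,\omega)$. This completes the proofs.\qed

\medskip

{\it Remark.} If $b=0$ and $K$ is even in $\nu$ in Theorem \ref{T.2}, then $0\in\calS$, as in
\cite{Zla}. Indeed, $X$ is then a martingale with $\bE|X_r-X_0|^2\le Cr$. So \eqref{up1} with
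$G=B_\delta$, $u^\eps(0)=\chi_G$, and $(t,x)=(1,0)$ gives $\sup_{B_\delta}\gamma\ge\beta$ for
each $\delta>0$.

\section{Sharpness of the Hypotheses}\label{S3}

\subsection{The jump rate}

We now prove the last claim in Theorem \ref{T.2}. Let $d=2$, $A=0$, $K=\pi^{-1}\chi_{B_1}(\nu)$,
$f=\min\{u,1-u\}$, and
\[
b(x):=V\big(-\cos^2\pi x_2,\ \pi^{-1}\sin2\pi x_2\big)
\]
with $V>0$. This medium is periodic, and both sides of \eqref{rate} equal $1$. The process $X$
follows the flow of $b$, and at rate $1$ it makes a jump uniformly distributed in $B_1$. The
function
\[
\Psi(x):=e^{-x_1}|\sin\pi x_2|^{-1/2}\in(0,\infty]
\]
is locally integrable, and it is constant along the flow because $b\cdot\nabla\log\Psi=0$ off the
invariant set $\{x_2\in\Z\}$. Its average over $B_1(x)$ is at most
$\kappa e^{-x_1}\le\kappa\Psi(x)$, with $\kappa$ independent of $V$. Conditioning on the number of
jumps gives $S_{0,t}\Psi\le e^{\kappa t}\Psi$.

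Let $G:=\{x_1<0\}$ and $u(0)=\chi_G\le\Psi$. Then $u(t)\le e^{\kappa t}\Psi$, so $u^\eps\to0$ in
$L^1_{\rm loc}(\{x_1>\kappa t\})$. Therefore $G^\calS\subseteq\{x_1\le\kappa t\}$. On the other
hand, $b=(-V,0)$ on $\{x_2=0\}$, so $U(t):=u(t,(Vt-1,0))$ satisfies $U(0)=1$ and
$U'\ge-U+f(U)$. The right-hand side vanishes for $U\le\frac12$, hence $U\ge\frac12$ at all times.
If $V>\kappa$, then $u^\eps$ does not converge to $0$ uniformly near the point $(1,(V,0))$, which
lies outside $\overline{G^\calS}$.

\subsection{The hypotheses of Theorem \ref{T.1}}

In the first three examples below, $f=u(1-u)$.

\smallskip
{\it The first moment.} Let $d=1$ and $A=1$. Let $b=b(t)\ge0$ take i.i.d.\ values on the intervals
$[n,n+1)$, with infinite mean but finite moments of all orders below $1$. Then
$u(t,x)=U(t,x+\int_0^tb)$, where $U$ solves the equation without advection. Since
$t^{-1}\int_0^tb\to\infty$ and $U$ spreads with speed $2$, for $G=\{0\}$ we get $u^\eps\to0$
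locally uniformly on $\{t>0\}$. So \eqref{hom} holds for no non-empty open $\calS$.

\smallskip
{\it The supremum over $x$.} Let $d=2$, $A=I$, and $b=(-V(x_2),0)$, where $V$ takes i.i.d.\ values
on the intervals $[n,n+1)$. Let each positive integer have positive probability, with tails as
thin as we like. For each integer $V_0\ge1$, almost surely $V\equiv V_0$ on a strip wide enough
to contain a disc whose principal Dirichlet eigenvalue is below $1$. A small multiple of the
eigenfunction, translated with velocity $(V_0,0)$, is a subsolution to \eqref{pde}. So compactly
supported data produce solutions that stay bounded below along rays of arbitrarily large speed,
and (ii) holds for no bounded $\calS$.

\smallskip
{\it Ellipticity.} Let $d=2$, $b=0$, and $A={\rm diag}(A_1(x_2),0)$, with $A_1>0$ smooth,
periodic, and non-constant. For $G=\{x_1<0\}$, the solution spreads along each horizontal line
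with its own speed $2\sqrt{A_1(x_2)}$. Hence $u^\eps$ oscillates between $0$ and $1$ on an open
set, and does not even converge in $L^1_{\rm loc}$.

\smallskip
{\it Positivity of $f_0$.} Let $d=1$ and $A=1$. Partition $\R$ by a stationary renewal process
whose gaps $\ell$ satisfy $\bbP[\ell>s]=s^{-2}$ for $s\ge1$. On a gap with length $\ell$ and
center $x_0$, let $b:=-{\rm sgn}(x-x_0)$ and $f:=e^{-\ell}u(1-u)$. Take $G=\{0\}$ and any compact
non-degenerate interval $J\not\ni0$. By the Borel--Cantelli lemma, $\eps^{-1}J$ almost surely
contains a gap with $\ell\ge\eps^{-1/3}$ for all small $\eps$. On this gap we have
$\calL\cosh\frac{x-x_0}2\le C$, so the process started at $x_0$ leaves it before time $t/\eps$
with probability at most $C(1+t/\eps)e^{-\ell/4}$. The Feynman--Kac formula gives
\[
u_\eps(t/\eps,x_0)\le C(1+t/\eps)\,e^{-\ell/4}\exp(te^{-\ell}/\eps)\to0 .
\]
So there is no non-empty open set on which $u^\eps\to1$ uniformly, even though $f>0$ whenever
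$u\in(0,1)$.

\end{document}
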